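\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\brep}[1]{\overline{\mathbf{#1}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Three generations of flipped $SU(5)$ GUT with conformal gravity from the smallest simple supermultiplet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest dimension is determined for a simple Lie algebra or Lie superalgebra whose adjoint representation holds the Lorentz algebra, an internal gauge algebra and three independent generations of Weyl fermions. It is $728$ for the standard model, $783$ for flipped $SU_5\times U_1$, and $840$ if the flipped GUT Higgs field is also required. These values are attained by $\su_{6,6|15}$, $\su_{6,6|16}$ and $\su_{6,6|17}$. Every minimal algebra is shown to contain the conformal algebra and a family $\su_3$, and in dimension $840$ singlet neutrinos are forced as well. An action based on $\su_{6,6|17}$ is given, with local $SU_{2,2}\times U_1\times SU_5$ symmetry and three chiral generations. It yields Einstein gravity with a cosmological constant, and its Higgs sector breaks the GUT to the standard model.
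\end{abstract}

\section{Introduction}

Flipped $SU_5$ grand unified theory (GUT) reaches the standard model with Higgs fields in the small representations $\rep{10}$ and $\rep5$ \cite{Barr,DKN,AEHN}. Gravity, for its part, can be written as a gauge theory of the de Sitter or conformal group \cite{MM,KTN,SW}. Chester, Marrani, Rios and Irwin \cite{CMRI} proposed to place both, together with three generations of fermions and the Higgs fields, in the adjoint representation of one superalgebra, of which only $\su_{2,2}\oplus\fu_1\oplus\su_5$ is gauged. Their candidate is the Grassmann envelope of $\mathfrak{e}_{8(-24)}$. As explained below, its $\rep{128}$ supports only one independent generation, and none of its bosons can break the GUT to the standard model. This paper carries out their proposal with a different superalgebra and proves that no smaller simple one can do so.

Multiplets of this kind have been sought in $\mathfrak{e}_8$ since the work of Lisi \cite{Lisi}. Distler and Garibaldi \cite{DG} showed that $\mathfrak{e}_8$ is too small for three generations and gives nonchiral fermions. Three generations do fit in $\mathfrak{e}_7$ if their spin is ignored \cite{KY,Baez}, and Baez notes that including Lorentz transformations would need a larger structure. Unconventional supersymmetry also puts matter in the adjoint representation of a superalgebra \cite{APZ,AIQ}; one Georgi--Glashow generation has been obtained in this way from a pair of superconformal algebras \cite{ACZ}. Models with an enlarged tangent group keep the fermions in a separate spinor representation, and give one, four or two families \cite{NP,SZ1,SZ2}.

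The main result is a sharp lower bound on the dimension, valid for all finite-dimensional simple real Lie algebras and all such superalgebras obeying spin-statistics. It allows arbitrary additional fields of any spin, and it holds whatever rule is later used to discard unwanted fields. The proof starts from the count of fermionic generators used for $\mathfrak{e}_8$ in \cite{DG}. To the best of our knowledge, the sharp bounds, the description of the minimal algebras and the $\su_{6,6|17}$ model are new.

Section \ref{alg} constructs the superalgebra, proves its minimality and selects its chiral fermions. Section \ref{act} lists the fields, gives the action and finds its vacuum. Section \ref{conc} summarizes the results and their limits.

\section{The minimal superalgebra $\su_{6,6|17}$ with three independent generations of fermions}
\label{alg}

Let $\fk$ be either the flipped algebra $\su_5\oplus\fu_1$, with charge $X$, or the standard model algebra $\su_3\oplus\su_2\oplus\fu_1$. The hypercharge is $Y=(X-Y')/5$, where $Y'=\mathrm{diag}(-\frac13,-\frac13,-\frac13,\frac12,\frac12)$. One generation is the $\fk$-module
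\begin{equation}
\cF=\begin{cases}
\rep{10}_1\oplus\brep5_{-3}\oplus\rep1_5 & \text{(flipped)},\\
(\rep3,\rep2)_{1/6}\oplus(\brep3,\rep1)_{-2/3}\oplus(\brep3,\rep1)_{1/3}\oplus(\rep1,\rep2)_{-1/2}\oplus(\rep1,\rep1)_1 & \text{(standard model)}.
\end{cases}
\end{equation}
In both cases $\cF$ and its dual $\cF^*$ have no common constituent.

A \emph{multiplet} will mean a finite-dimensional real Lie algebra or Lie superalgebra $\fL$ with an (even) subalgebra $\fsl_{2,\C}\oplus\fk$, whose $\fu_1$ acts diagonalizably on $\fL_\C$. The element $z=-1\in SL_2(\C)$ splits $\fL$ into eigenspaces $\fL^+$ and $\fL^-$ of integer and half-integer spin. For a superalgebra we impose spin-statistics, meaning that $\fL^-$ is the odd part. Decomposing under the Lorentz algebra gives
\begin{equation}
\fL_\C=\bigoplus_{m,n\geq1}(\rep m,\rep n)\otimes L_{m,n},
\end{equation}
where the $L_{m,n}$ are $\fk$-modules and $L_{n,m}\simeq\overline{L_{m,n}}$. The multiplet \emph{contains three generations} if $L_{2,1}\supseteq3\cF$. This is necessary for three generations of independent Weyl fields to be drawn from $\fL$.

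Consider first the $\rep{248}$ of Ref.~\cite{CMRI}, whose fermionic part under $\su_{2,2}\oplus\su_5\oplus\fu_1$ is
\begin{equation}
\rep{128}=(\rep4,\rep{10})_1\oplus(\rep4,\brep5)_{-3}\oplus(\rep4,\rep1)_5\oplus\text{c.c.}
\end{equation}
It has three difficulties. First, $L_{2,1}=\cF\oplus\cF^*$. There are $32$ Weyl fields in all, so no choice of projection operators gives $48$ independent ones (cf.~\cite{DG}). Second, the only bosons with $X\neq0$ are $(\rep6,\brep5)_2$, $(\rep1,\rep{10})_{-4}$ and their conjugates. The $\brep5$ has no $\su_3\oplus\su_2$ singlet, and the singlet in $\rep{10}_{-4}$ has $Y=-1$. Any vacuum that preserves the standard model therefore preserves $X$ too. Third, the $\rep{120}$ of $\mathfrak{so}_{12,4}$ occurs just once in $\rep{128}\otimes\rep{128}$, through the antisymmetric $\mathfrak{e}_8$ bracket. Hence no nonzero covariant anticommutator $\{\rep{128},\rep{128}\}\subseteq\rep{120}$ exists. The envelope over $n\geq1$ Grassmann generators is a Lie superalgebra, but it is not simple and has $2^{n-1}$ copies of the $\rep{128}$.

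To construct a replacement, let $\mathbb{T}=(\rep2,\rep1)\oplus(\rep1,\rep2)$ be the twistor representation $\rep4$ of $\su_{2,2}$. Let $E$ be a faithful unitary $\fk$-module of dimension $r>12$. The spaces
\begin{equation}
V_-=\mathbb{T}\otimes\C^3,\qquad V_+=E^*
\end{equation}
have Hermitian forms of signatures $(6,6)$ and $(r,0)$. The superalgebra $\su_{6,6|r}$ has even elements $(a,d)\in\fu(V_-)\oplus\fu(V_+)$ with $\tr a=\tr d$, and odd elements $\Psi\in\mathrm{Hom}(V_+,V_-)=\mathbb{T}\otimes\C^3\otimes E$. The brackets involving odd elements are
\begin{equation}
[(a,d),\Psi]=a\Psi-\Psi d,\qquad
\{\Psi_1,\Psi_2\}=i\big(\Psi_1\Psi_2^\dagger+\Psi_2\Psi_1^\dagger,\ \Psi_1^\dagger\Psi_2+\Psi_2^\dagger\Psi_1\big).
\end{equation}
These are the supercommutators of the matrices $\left(\begin{smallmatrix}a&\Psi\\ i\Psi^\dagger&d\end{smallmatrix}\right)$, so the super-Jacobi identity holds. The complexification is $\fsl_{12|r}$, which is simple of dimension $(12+r)^2-1$ \cite{Kac}.

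Let $\su_{2,2}$ act on $\mathbb{T}$, a family algebra $\su_3$ on $\C^3$, and the semisimple part of $\fk$ on $E^*$. If $X_E$ is the abelian charge on $E$, embed its generator as $i(c,\,c-X_E^\top)$ with $c=\tr X_E/(r-12)$. This obeys the trace condition and acts on $\Psi$ through $iX_E$. Thus $\su_{6,6|r}$ is a multiplet with
\begin{equation}
L_{2,1}=(\rep3\otimes E)\oplus(\brep3\otimes E^*).\label{L21}
\end{equation}
The choice $E=\cF$ gives three generations, with $r=15$ for the standard model and $r=16$ for the flipped theory. The model of this paper has $r=17$, with
\begin{equation}
E=\rep{10}_1\oplus\rep5_3\oplus\rep1_{-5}\oplus\rep1_0.\label{E}
\end{equation}
Since $E\oplus E^*\supset\cF$, it contains three generations. Its bosons include $E\otimes E^*$, and hence both flipped Higgs fields, $\rep{10}_1=\rep{10}_1\otimes\rep1_0$ and $\rep5_{-2}\subset\rep{10}_1\otimes\brep5_{-3}$. These three examples are optimal.

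\medskip
\noindent\textbf{Theorem.} \emph{Let $\fL$ be a simple multiplet containing three generations.}
\begin{enumerate}
\item[(a)] \emph{If $\fk$ is the standard model algebra, then $\dim\fL\geq728$.}
\item[(b)] \emph{If $\fk$ is the flipped algebra, then $\dim\fL\geq783$.}
\item[(c)] \emph{If $\fk$ is the flipped algebra and $\fL^+_\C$ contains $\rep{10}_1$, then $\dim\fL\geq840$.}
\end{enumerate}
\emph{The bounds are attained by $\su_{6,6|r}$ with $r=15,16,17$, respectively. Whenever equality holds, $\fL_\C$ is $\fsl_{12|r}$ or $\fsl_{12+r}$, and $\fL$ has a subalgebra $\su_{2,2}\oplus\su_3$ commuting with $\fk$, with the Lorentz algebra inside $\su_{2,2}$. Equality in (c) also forces $L_{2,1}=3(\cF\oplus\rep1_0)\oplus3(\cF\oplus\rep1_0)^*$.}
\medskip

Attainment was shown above. For the rest of the proof, assume $\dim\fL\leq728$ in case (a) and $\dim\fL\leq840$ in cases (b) and (c). Since $\fL$ is simple, $\fL_\C$ is either a simple complex algebra $\fs$ or a sum $\fs\oplus\bar\fs$. Every Lorentz representation with $z=-1$ has even dimension. Consequently, in any module with $z=-1$, each irreducible representation of a subalgebra of $\fk$ has even multiplicity.

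\emph{Step 1: reduction to matrix algebras.} By Kac's classification \cite{Kac}, a finite-dimensional simple complex Lie superalgebra with nonzero odd part belongs to one of three classes. The basic ones are $\fsl_{m|n}$ ($m\neq n$), $\mathfrak{psl}_{n|n}$, $\mathfrak{osp}_{m|2n}$ and the exceptional ones of dimensions $17$, $31$ and $40$. The strange ones form the series $P$ and $Q$. Those of Cartan type form the series $W(n)$, $S(n)$, $\tilde S(n)$ and $H(n)$.

The strange series violate spin-statistics. For $Q$, the odd and even parts are isomorphic modules of the even part, so $z$ cannot act on them with opposite signs. For $P$, the even part is $\fsl(V)$ and the odd part contains $S^2V$, in which the square of an eigenvector of $z$ is fixed by $z$.

An algebra of Cartan type has dimension at least $2^n-2$. It has a subalgebra containing the even part, with an odd quotient $\C^n$ on which the even part acts with nilpotent kernel. So $\su_3\oplus\su_2\subset\fk$ acts faithfully on $\C^n$, with even multiplicities. A faithful representation of $\su_3\oplus\su_2$ has dimension at least $5$. Hence $n\geq10$ and $\dim\fs\geq1022$, which is excluded.

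Thus $\fs$ is a simple Lie algebra or a basic superalgebra, and it has a nondegenerate invariant even bilinear form. Every $(\rep m,\rep n)$ is self-dual, so
\begin{equation}
L_{m,n}\simeq L_{m,n}^*.\label{selfdual}
\end{equation}
Combining this with $L_{1,2}\simeq\overline{L_{2,1}}$ gives
\begin{equation}
\fL^-_\C\supseteq\mathcal{W}:=\big[(\rep2,\rep1)\oplus(\rep1,\rep2)\big]\otimes3(\cF\oplus\cF^*).
\end{equation}
Here $\dim\mathcal{W}=360$ in case (a) and $384$ otherwise, so $\dim\fs^-\geq180$. The only exceptional algebra of dimension at least $180$ is $\mathfrak{e}_8$. Its involutions have $(-1)$-eigenspaces of dimension $112$ or $128$ \cite{Helgason,DG}, so it is excluded as well.

\emph{Step 2: the size of the defining representation.} Now $\fs$ is linear ($\fsl$, $\mathfrak{psl}$) or orthosymplectic ($\mathfrak{so}$, $\mathfrak{sp}$, $\mathfrak{osp}$). Its even part acts on the defining space $V=V_+\oplus V_-$, where $z=\pm1$ on $V_\pm$. For a superalgebra, spin-statistics makes this the parity decomposition. Put $p=\dim V_+$, $q=\dim V_-$ and $N=p+q$; note that $q$ is even.

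In the linear case $\fs^-=(V_-\otimes V_+^*)\oplus(V_-^*\otimes V_+)$. In the orthosymplectic case $\fs^-=V_-\otimes V_+$, and both $V_\pm$ are self-dual. The assumed bound on $\dim\fL$ limits $N$, and $\dim\fL^-\geq\dim\mathcal{W}$ then limits $p$ and $q$:
\begin{equation}
\begin{array}{cl|c|c|cc|cc}
 & & & & \multicolumn{2}{c|}{\text{(a)}} & \multicolumn{2}{c}{\text{(b), (c)}}\\
 & \fL_\C & \dim\fL\geq & \dim\fL^- & N\leq & p,q\leq & N\leq & p,q\leq\\ \hline
\text{I} & \fs,\ \text{linear} & N^2-2 & 2pq & 27&15&29&18\\
\text{II} & \fs\oplus\bar\fs,\ \text{linear} & 2(N^2-2) & 4pq & 19&10&20&12\\
\text{III} & \fs,\ \text{orthosympl.} & N(N-1)/2 & pq & 38&20&41&26\\
\text{IV} & \fs\oplus\bar\fs,\ \text{orthosympl.} & N(N-1) & 2pq & 27&15&29&18
\end{array}
\end{equation}
Since $pq\leq\lfloor N^2/4\rfloor$, every row has $\dim\fL^-\leq364$ in case (a) and $\dim\fL^-\leq420$ otherwise. The codimension of $\mathcal{W}$ in $\fL^-_\C$ is therefore at most $4$ or $36$, respectively.

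\emph{Step 3: each simple factor of $\fk$ acts on only one of $V_\pm$.} Suppose that a factor acts nontrivially on both. Then $\fs^-$ contains, at least twice, an irreducible representation of that factor whose highest weight is a sum of two nonzero dominant weights. Neither this representation nor its dual occurs in $\mathcal{W}$, where all highest weights are zero or fundamental.

In case (a) this needs at least $2\cdot3>4$ dimensions outside $\mathcal{W}$. For $\su_5$, such a representation has dimension at least $15$, and at least $24$ if it is self-dual \cite{Slansky}. Its dual also occurs, by Eq.~\eqref{selfdual}, so it needs at least $\min(4\cdot15,\,2\cdot24)=48>36$ dimensions. Both conclusions contradict Step 2.

For a given factor, write $U$ for the one of $V_\pm$ on which it acts nontrivially. Under that factor, $\fL^-_\C$ is a sum of copies of $U$ and $U^*$.

\emph{Step 4: the standard model bound.} As $q$ is even, the table gives $\dim\fL^-\in\{360,364\}$. Exactly $288$ of these states carry color, namely those in $\mathcal{W}$, since any others would need at least $6$ dimensions. For the color factor, the fraction of colored states in $U$ is therefore $4/5$ or $72/91$. The number of colored states is divisible by $3$, so $\dim U$ is a multiple of $15$ or $91$, respectively. The table leaves only $\dim\fL^-=360$, $U=V_+$ and $(p,q)=(15,12)$, in row I or IV.

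The fraction of states in weak doublets is now $8/15$. So $\su_2$ also acts on $V_+$, which has $8$ such states. It follows that $V_+$ has exactly one constituent of type $(\rep3,\rep2)$ or $(\brep3,\rep2)$: there is at least one because of $\mathcal{W}$, and two would need $12$ doublet states. Thus $V_+$ is not self-dual, which excludes row IV. Hence $\fL_\C$ is $\fsl_{27}$ or $\fsl_{12|15}$, of dimension $728$. This proves (a).

\emph{Step 5: the flipped bound.} Under $\su_5$, the space $U$ has constituents of dimensions $10$, $5$ and $1$, so $\dim U\geq16$. If $U$ is self-dual, then $\dim U\geq31$. If $U=V_-$, multiplicities are even and $\dim U\geq32$. The table leaves only row I with $U=V_+$. The conditions $p\geq16$, $p+q\leq29$, $pq\geq192$ and $q$ even give $q=12$ and $p\in\{16,17\}$. Hence $\fL_\C$ is $\fsl_{12+p}$ or $\fsl_{12|p}$, of dimension $783$ or $840$. This proves (b).

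\emph{Step 6: the embedding and the Higgs bound.} Let $\mathcal{Q}$ denote $(\rep3,\rep2)$ in case (a) and $\rep{10}$ otherwise. After replacing $V$ by $V^*$ if necessary, $E:=V_+^*$ contains $\mathcal{Q}$ once and does not contain $\mathcal{Q}^*$. Having multiplicity one, this $\mathcal{Q}$ is a Lorentz scalar of definite abelian charge. The $\mathcal{Q}$-isotypic part of $\fs^-$ is $V_-\otimes\mathcal{Q}$. It consists of twelve copies of $\mathcal{Q}$, as does that of $\mathcal{W}$, so the two coincide. Therefore
\begin{equation}
V_-=3(\rep2,\rep1)\oplus3(\rep1,\rep2),\label{Vminus}
\end{equation}
and $\fu_1$ acts on $V_-$ by a scalar. Subtracting this scalar on all of $V$ leaves the adjoint action unchanged, so $V_-$ may be taken neutral.

The Lorentz algebra acts trivially on $E$. In case (a), a nontrivial action would produce fermions of higher spin, whereas $\fL^-_\C=\mathcal{W}$. In the flipped case, the $\su_5$ multiplicity spaces of $E$ have dimension at most $2$, whereas a nontrivial integer-spin representation has dimension at least $3$. Hence $L_{2,1}=3(E\oplus E^*)$. In the flipped case this requires
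\begin{equation}
E=E_0\quad(p=16),\qquad E=E_0\oplus\rep1_x\quad(p=17),\qquad E_0=\rep{10}_1\oplus(\brep5_{-3}\text{ or }\rep5_3)\oplus\rep1_{\pm5}.
\end{equation}
All charged bosons lie in $E\otimes E^*$. The charges in $E_0$ are odd, so those in $E_0\otimes E_0^*$ are even. A bosonic $\rep{10}_1$ can thus only be $\rep{10}_1\otimes\rep1_{-x}$, with $p=17$ and $x=0$. This proves (c) and the stated form of $L_{2,1}$.

\emph{Step 7: the conformal algebra.} The conjugation of $\fs$ that fixes $\fL$ preserves $\fs^\pm$. It also preserves the ideal $\fsl(V_-)$ of $\fs^+$, because $p\neq q$. Let $\mathfrak{a}$ be the resulting real form of that ideal. By Step 6, $\mathfrak{a}$ contains the Lorentz algebra and commutes with $\fk$.

The conjugation turns $\mathcal{Q}$ into $\mathcal{Q}^*$, so it exchanges the two irreducible $\fs^+$-modules $V_-\otimes E$ and $V_-^*\otimes E^*$. Hence $\overline{V_-}\simeq V_-^*$ under $\mathfrak{a}$. By Schur's lemma, $\mathfrak{a}$ is the special unitary algebra of a Hermitian form on $V_-$. Lorentz invariance makes both summands of Eq.~\eqref{Vminus} isotropic. Choosing dual bases in their multiplicity spaces identifies $V_-$ with the Hermitian space $\mathbb{T}\otimes\C^3$. Thus $\mathfrak{a}=\su_{6,6}\supset\su_{2,2}\oplus\su_3$, and the proof is complete. \hfill$\square$

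\medskip
By restriction, bound (a) applies to every GUT whose fermions include three standard model generations. In particular, $\su_{6,6|15}$ with $E=\rep{10}\oplus\brep5$ is minimal for Georgi--Glashow $SU_5$. Likewise, bound (b) shows that $\su_{6,6|16}$ with $E=\rep{16}$ is minimal for $Spin_{10}$.

Equation \eqref{selfdual} shows that any multiplet with a nondegenerate invariant form has mirror fermions, as found for $\mathfrak{e}_8$ in \cite{DG}. They must be projected out, as in \cite{CMRI,ACZ}. For $\su_{6,6|17}$, family symmetry and anomaly cancellation fix the projection of the charged fermions.

To see this, note that Eq.~\eqref{L21} is multiplicity-free under $\su_3\oplus\fk$. In any submodule, the net numbers $n_{10}$, $n_{\bar5}$, $n_1$ of $\rep{10}_1$, $\brep5_{-3}$, $\rep1_5$ therefore lie in $\{0,\pm3\}$. The cubic $SU_5$ anomaly and the mixed gravitational anomaly vanish only if
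\begin{equation}
n_{10}-n_{\bar5}=0,\qquad 10n_{10}-15n_{\bar5}+5n_1=0,
\end{equation}
that is, $n_{10}=n_{\bar5}=n_1$. A chiral choice thus has charged part exactly $3\cF$ or its conjugate. Conversely, $3\cF$ is free of gauge anomalies, being three copies of the $\rep{16}$ of $Spin_{10}$. Keeping one triplet of singlets as well, the projection operator on $\mathbb{T}\otimes\C^3\otimes E$ is
\begin{equation}
\Pi=\tfrac12\left(1+\gamma_5\otimes1\otimes\varepsilon\right).\label{Pi}
\end{equation}
Here $\gamma_5$ is $+1$ on $(\rep2,\rep1)$ and $-1$ on $(\rep1,\rep2)$, while $\varepsilon$ is $+1$ on $\rep{10}_1$ and $-1$ on the rest of Eq.~\eqref{E}.

\section{Fields and action of the minimal flipped conformal GUT}
\label{act}

The superalgebra $\su_{6,6|17}$ has $432$ even and $408$ odd generators. Following \cite{CMRI}, only $G=SU_{2,2}\times U_1\times SU_5$ is gauged. The matter fields take values in a $G$-invariant complement of its Lie algebra, and they anticommute when they belong to odd generators. From the products $\rep{10}\otimes\brep{10}=\rep1\oplus\rep{24}\oplus\rep{75}$ and $\rep{10}\otimes\brep5=\rep5\oplus\rep{45}$, the even part branches as
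\begin{align}
\fL^+_\C={}&\underbrace{(\rep{15},\rep1)_0\oplus(\rep1,\rep1)_0\oplus(\rep1,\rep{24})_0}_{\text{gauge fields}}\oplus\underbrace{8\,(\rep{15},\rep1)_0}_{\Phi_s}\oplus(\rep1,\mathcal{S}),\\
\mathcal{S}={}&11\,(\rep1_0)\oplus\rep{24}_0\oplus\rep{75}_0\oplus\Big[\underbrace{\rep{10}_1}_{H^{ij}}\oplus\underbrace{\rep5_{-2}}_{h^i}\oplus\,\rep{45}_{-2}\oplus\rep{10}_6\oplus\rep5_8\oplus\rep5_3\oplus\rep1_5\oplus\text{c.c.}\Big].
\end{align}
The dimensions add up as $40+120+272=432$. The scalars in $\mathcal{S}$ are written collectively as $\Sigma=(H,h,\Sigma')$. After conjugating its right-handed components, $\Pi\Psi$ consists of the $51$ independent left-handed Weyl fields
\begin{equation}
3\times\Big[\underbrace{\rep{10}_1}_{\lambda_I^{ij}}\oplus\underbrace{\brep5_{-3}}_{\chi_{Ii}}\oplus\underbrace{\rep1_5}_{\psi_I}\oplus\underbrace{\rep1_0}_{n_I}\Big],\qquad I=1,2,3,\quad i,j=1,\dots,5.
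\end{equation}

Local $SU_{2,2}$ invariance is implemented by a compensator, as in Refs.~\cite{SW,PV}. Let $\xi^{\bar a}$ be a nowhere vanishing null field in the $\rep6$. It is not part of the multiplet and has no local degrees of freedom, since $SU_{2,2}$ is transitive on nonzero null vectors. The metric $g_{\mu\nu}=D_\mu\xi\cdot D_\nu\xi$ is assumed nondegenerate. It is then Lorentzian, because $D_\mu\xi$ lies in $\xi^\perp$ and $\xi^\perp/\mathbb{R}\xi$ has signature $(3,1)$.

The plane orthogonal to the $D_\mu\xi$ has signature $(1,1)$ and contains $\xi$. It therefore contains a unique null vector $\zeta$ with $\xi\cdot\zeta=1$. The pair $(\xi,\zeta)$ has stabilizer $SL_2(\C)$, which defines $\gamma_5$ and hence $\Pi$ covariantly. In an orthonormal frame $u_a$ of the span of the $D_\mu\xi$, the connection reads
\begin{equation}
D\xi=e^au_a,\qquad D\zeta=f^au_a,\qquad Du_b=\omega^a{}_b\,u_a-e_b\,\zeta-f_b\,\xi.\label{frame}
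\end{equation}
The only freedom in this construction is the choice of $u_a$. Any locally Lorentz invariant expression in these components is therefore invariant under all local $SU_{2,2}$ transformations.

The action is $S=S_{gauge}+S_{kin}+S_{pot}$. With $\mathcal{R}$, $F_5$ and $F_X$ the curvatures of $SU_{2,2}$, $SU_5$ and $U_1$, its gauge part is
\begin{align}
S_{gauge}={}&\frac{1}{32\pi G_N}\int\epsilon_{\bar a\bar b\bar c\bar d\bar e\bar f}\,\xi^{\bar a}\zeta^{\bar b}\Big(\mathcal{R}^{\bar c\bar d}+2D\xi^{\bar c}\wedge D\zeta^{\bar d}-\frac\Lambda6D\xi^{\bar c}\wedge D\xi^{\bar d}\Big)\wedge D\xi^{\bar e}\wedge D\xi^{\bar f}\nonumber\\
&-\int\Big(\frac1{g_5^2}\tr F_5\wedge*F_5+\frac1{2g_X^2}F_X\wedge*F_X\Big).
\end{align}
Applying $D$ to the last equation in \eqref{frame} gives $\mathcal{R}^{ab}=R^{ab}(\omega)-e^a\wedge f^b-f^a\wedge e^b$. The field $f^a$ therefore cancels, and with the standard orientation the first line becomes
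\begin{equation}
\frac1{32\pi G_N}\int\epsilon_{abcd}\Big(R^{ab}-\frac\Lambda6e^a\wedge e^b\Big)\wedge e^c\wedge e^d=\frac1{16\pi G_N}\int d^4x\,|e|\,(R-2\Lambda).
\end{equation}
This is the usual first-order Einstein--Hilbert action, and no curvature constraint has been imposed. The combination of MacDowell--Mansouri and Yang--Mills terms announced in \cite{CMRI} is not used.

Let $\nabla$ be the covariant derivative built from $\omega$ and the $SU_5\times U_1$ gauge fields. The kinetic part is
\begin{equation}
S_{kin}=\int d^4x\,|e|\Big(-i\sum_{\varphi=\lambda,\chi,\psi,n}\varphi_I^\dagger\,\bar\sigma^ae_a^\mu\overleftrightarrow{\nabla}_{\!\mu}\,\varphi_I-\frac12\langle\nabla_\mu\Sigma,\nabla^\mu\Sigma\rangle\Big),
\end{equation}
where $\langle\,,\rangle$ is a positive definite $\fk$-invariant metric on the scalars. The potential part is $S_{pot}=\int d^4x\,|e|\,(\sum_s\tr\Phi_s^2-\mathcal{V}+\mathcal{L}_{Yukawa})$, with
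\begin{align}
\mathcal{V}={}&\kappa_1\big(|H|^2-v^2\big)^2+\kappa_2\Big(|H|^4-\tfrac12\tr(H^\dagger HH^\dagger H)\Big)+\kappa_3\big(|H|^2|h|^2-|H^\dagger h|^2\big)\nonumber\\
&+\kappa_4\big(|h|^2-w^2\big)^2+\tfrac12m^2\langle\Sigma',\Sigma'\rangle,\\
\mathcal{L}_{Yukawa}={}&Y_d^{IJ}\epsilon_{ijklm}\lambda_I^{ij}\lambda_J^{kl}h^m+Y_u^{IJ}\lambda_I^{ij}\chi_{Ji}h^\dagger_j+Y_e^{IJ}\chi_{Ii}\psi_Jh^i\nonumber\\
&+Y_n^{IJ}\lambda_I^{ij}n_JH^\dagger_{ij}+\tfrac12\mu^{IJ}n_In_J+\text{h.c.}
\end{align}
Here $|H|^2=\frac12\tr H^\dagger H$, the constants $\kappa_1,\dots,\kappa_4,m^2,v$ are positive, and $w\geq0$. The Yukawa terms are those of flipped $SU_5$ with singlets \cite{AEHN}.

The $\Phi_s$ are auxiliary and vanish by their field equations. The fields $f^a$ and $(1-\Pi)\Psi$ do not occur in $S$, so they can be shifted arbitrarily and are pure gauge. Removing half of a twistor by such a shift is familiar from conformal-space field theory \cite{Dirac,PV}. Every propagating matter field is thus a scalar or a Weyl spinor with a kinetic term of standard sign. The connection $\omega$ is auxiliary and gives the usual Einstein--Cartan contact interaction.

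To find the vacuum, use $SU_5\times U_1$ to bring the antisymmetric matrix $H$ to its normal form. Its independent nonzero entries are then $H^{45}=s_1$ and $H^{12}=s_2$, with $s_1\geq s_2\geq0$. The expressions multiplying $\kappa_2$ and $\kappa_3$ become
\begin{equation}
2s_1^2s_2^2\qquad\text{and}\qquad s_1^2\big(|h^1|^2+|h^2|^2\big)+(s_1^2+s_2^2)|h^3|^2+s_2^2\big(|h^4|^2+|h^5|^2\big).
\end{equation}
Every term of $\mathcal{V}$ is nonnegative, and $\mathcal{V}=0$ exactly when
\begin{equation}
s_1=v,\qquad s_2=0,\qquad h^1=h^2=h^3=0,\qquad|h|=w,\qquad\Sigma'=0.
\end{equation}
These absolute minima form a single gauge orbit. The component $H^{45}$ has $X=Y'=1$, so its stabilizer is precisely the standard model algebra. The color triplet in $h$ gains a mass of order $\sqrt{\kappa_3}\,v$. For $w>0$, the doublet $(h^4,h^5)$, which has $Y=-\frac12$, breaks the electroweak algebra to electromagnetism.

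The fermions decompose as $\lambda=(Q,d^c,\nu^c)$, $\chi=(u^c,L)$ and $\psi=e^c$. The charged mass matrices are proportional to $wY_d$, $wY_u$ and $wY_e$. The first is an arbitrary symmetric matrix and the other two are unrestricted, so any charged masses and quark mixing can be reproduced. In the basis $(\nu,\nu^c,n)$, the neutral mass matrix is
\begin{equation}
\begin{pmatrix}0&m_D&0\\ m_D^\top&0&M\\ 0&M^\top&\mu\end{pmatrix},\qquad m_D\propto wY_u^\top,\qquad M\propto vY_n.
\end{equation}
Take $Y_n$ and $Y_u$ invertible. The $(\nu^c,n)$ block then has nonzero determinant, so at $w=0$ the massless fermions are exactly the $45$ Weyl fields of the standard model. For small $w>0$, eliminating this block gives the double seesaw matrix $m_\nu=m_D(M^\top)^{-1}\mu M^{-1}m_D^\top$ to leading order. Since $\mu$ is a free symmetric matrix, neutrino masses and mixing are independent of the quark parameters.

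\section{Conclusions}
\label{conc}

A simple multiplet containing the Lorentz algebra and three independent standard model generations has dimension at least $728$. The minimum is $783$ for flipped $SU_5$, and $840$ once its GUT Higgs field is included. The last value is attained by $\su_{6,6|17}$, which also contains the electroweak Higgs field. The conformal algebra, the family $\su_3$ and the singlet fermions of the flipped seesaw were not assumed in the theorem; they follow from minimality. The resulting gauge theory realizes the proposal of Ref.~\cite{CMRI} with three chiral generations and a vacuum that gives the standard model coupled to Einstein gravity.

As in that proposal, the superalgebra organizes the fields but is not a symmetry of the action, and mirror fermions are projected out rather than made heavy. The number of generations, the couplings and the hierarchy $w\ll v$ are inputs, and the vacuum analysis is at tree level. The theorem does not cover non-simple or infinite-dimensional algebras. Whether the projection \eqref{Pi} can arise dynamically remains open.

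\end{document}
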